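\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{mdefinition}{Definition}
\newtheorem{hyp}[equation]{Hypothesis}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\wL}{\widetilde{\mathcal{L}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\renewcommand{\phi}{\varphi}

\title{A short construction of subcentric linking systems}
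\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henke showed that the centric linking system of a saturated fusion system
extends uniquely to a linking system on all subcentric subgroups, and that
the homotopy type of the nerve does not change. Her proof rests on Chermak's
theory of elementary expansions of localities. We give a short proof which
does not use that theory. To add a conjugacy class $\Omega$ of objects to a
linking locality, we adjoin the missing arrows of a groupoid
$\Omega\times M\times\Omega$, where $M$ is a subgroup of the given locality.
No equivalence relation is needed, the new products are computed in $M$, and
uniqueness can be read off from the construction.
\end{abstract}

\maketitle

\section{Introduction}

The classifying space of a saturated fusion system is built from a centric
linking system in the sense of Broto, Levi and Oliver \cite{BLO}. By a theorem
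of Chermak \cite{Ch}, there is always exactly one such linking system; see
also Oliver \cite{O} and Glauberman and Lynd \cite{GL}. For many purposes one
needs more objects than the centric subgroups. Broto, Castellana, Grodal, Levi
and Oliver \cite{BCGLO} added the quasicentric subgroups, and Henke \cite{H}
determined the largest possible set of objects. The aim of this paper is a
short proof of her theorem.

\smallskip

\textbf{In the whole paper, $p$ denotes a prime and $\F$ a saturated fusion
system over a finite $p$-group $S$.}

\smallskip

Maps act on the right. Our notation for fusion systems is that of \cite{AKO},
and $\F^f$, $\F^c$, $\F^{cr}$ are the sets of fully normalized, centric, and
centric radical subgroups. A non-empty set of subgroups of $S$ is
\emph{$\F$-closed} if it contains all $\F$-conjugates of its members and all
their overgroups in $S$. Localities and transporter systems are recalled in
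Section~\ref{Background}. The next two definitions are taken from \cite{H}.

\begin{mdefinition}
The set $\F^s$ of \emph{subcentric} subgroups consists of those $Q\leq S$ for
which $O_p(N_\F(P))\in\F^c$ whenever $P\in Q^\F\cap\F^f$.
\end{mdefinition}

\begin{mdefinition}
A finite group $G$ has \emph{characteristic $p$} if $C_G(O_p(G))\leq O_p(G)$.
A locality $(\L,\Delta,S)$ over $\F$ is a \emph{linking locality} if
$\F^{cr}\subseteq\Delta$ and $N_\L(P)$ has characteristic $p$ for all
$P\in\Delta$. A transporter system associated to $\F$ is a \emph{linking
system} if its objects include $\F^{cr}$ and the automorphism group of each
object has characteristic $p$.
\end{mdefinition}

\begin{Th}[Henke {\cite[Theorem~A]{H}}]\label{ThA}
\leavevmode
\begin{itemize}
\item[(a)] Let $\Delta$ be $\F$-closed with
$\F^{cr}\subseteq\Delta\subseteq\F^s$. Up to rigid isomorphism, there is
exactly one linking locality over $\F$ with object set $\Delta$. Up to
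isomorphism of transporter systems, there is exactly one linking system
associated to $\F$ with object set $\Delta$. Its nerve is homotopy equivalent
to the nerve of a centric linking system associated to $\F$.
\item[(b)] The set $\F^s$ is $\F$-closed. So \textup{(a)} applies to
$\Delta=\F^s$.
\end{itemize}
\end{Th}

As in \cite{H}, the starting point is Chermak's theorem, which is the case
$\Delta=\F^c$ and which we do not reprove. What has to be shown is part (b)
and the following statement about changing the object set (compare
\cite[Theorem~7.2]{H} and \cite[Theorem~A1]{ChII}).

\begin{Th}\label{ThB}
Let $\Delta$ and $\Delta^+$ be $\F$-closed with
$\F^{cr}\subseteq\Delta\subseteq\Delta^+\subseteq\F^s$. Restriction
$\L^+\mapsto\L^+|_\Delta$ induces a bijection from the rigid isomorphism
classes of linking localities over $\F$ with object set $\Delta^+$ to those
with object set $\Delta$. For each such $\L^+$, the inclusion
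$|\T(\L^+|_\Delta,\Delta)|\subseteq|\T(\L^+,\Delta^+)|$ is a homotopy
equivalence.
\end{Th}

The proofs in \cite{H} and \cite{ChII} add one conjugacy class $T^\F$ at a
time by an \emph{elementary expansion} \cite[Section~5]{Ch},
\cite[Section~3]{ChII}; see \cite{Sa} for a description by generators and
relations. There the new elements are equivalence classes of triples
$(x^{-1},g,y)$. These classes are glued to the old locality, and products are
defined on suitable representatives. Much work goes into showing that the
result is well defined and is a locality.

We also add one class at a time, but we work in the opposite direction and map
the old locality $\L$ into a structure whose multiplication is already known.
The set $M=N_\L(T)$ is a group. Fix for each $P\in T^\F$ one element
$x_P\in\L$ which conjugates $P$ to $T$ and $N_S(P)$ into $S$. If $f\in\L$
conjugates $P$ to $Q$, it has the \emph{restriction}
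\[f|_P=(P,\;x_P^{-1}fx_Q,\;Q)\]
in the groupoid $T^\F\times M\times T^\F$. Restriction is multiplicative, and
$f$ is determined by any one of its restrictions. The expansion of $\L$ is the
disjoint union of $\L$ and the set of arrows which are not restrictions. Each
instance of a partial group axiom is then an identity in $\L$ or an identity
in the groupoid.

Apart from the centric case, we quote only textbook results and the basic
properties of localities, including their correspondence with transporter
systems. These are stated in Section~\ref{Background}. We use no result of
\cite{H}, and we use neither the expansion theorems
\cite[Theorems~5.14 and 5.15]{Ch} nor the comparison of nerves
\cite[Proposition~4.7]{OV}, on which the proof in \cite{H} depends.

Several ideas are borrowed. The induction over conjugacy classes and the
factorization of new elements through a normalizer are Chermak's. That
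$N_\L(T)$ is a group of characteristic $p$ is \cite[Lemma~7.1]{H}; we give a
more direct proof. The statements in Section~\ref{Subcentric}, and the idea of
proving (b) through centralizers, come from \cite[Sections~2 and 3]{H}.
Choices like that of the $x_P$ serve in \cite[Lemma~1.17]{AOV} and \cite{H2}
to extend maps between structures which are already given. Our argument for
nerves is a version of the usual removal of non-radical subgroups, as in
\cite{BCGLO} and \cite{OV}.

\subsubsection*{Organization of the paper}
Section~\ref{Background} contains the background, and
Section~\ref{Subcentric} the proof that $\F^s$ is $\F$-closed. The
construction is carried out in Section~\ref{Construction}.
Theorems~\ref{ThA} and \ref{ThB} are deduced in Section~\ref{Final}.

\section{Fusion systems, localities and transporter systems}\label{Background}

This section fixes notation and lists the known results that we use.

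\subsection{Groups and fusion systems}
Besides Alperin's fusion theorem, we need the following properties of
saturated fusion systems; see
\cite[I.2.5, I.2.6, I.4.6, I.4.9, I.5.5 and III.5.10]{AKO}.
\begin{itemize}
\item[(F1)] If $T\in\F^f$ and $P\in T^\F$, then $P\alpha=T$ for some
$\alpha\in\Hom_\F(N_S(P),S)$.
\item[(F2)] If $Q\in\F^f$, then $Q$ is fully centralized, $N_\F(Q)$ and
$C_\F(Q)$ are saturated, and each element of $\Aut_\F(Q)$ extends to an
element of $\Aut_\F(QC_S(Q))$.
\item[(F3)] A subgroup of $S$ is normal in $\F$ if it has a central series
whose terms are strongly closed in $\F$.
\item[(F4)] If $R\unlhd\F$ and $C_S(R)\leq R$, then $\F=\F_S(G)$ for a finite
group $G$ with $S\in\Syl_p(G)$, $R\unlhd G$ and $C_G(R)\leq R$.
\end{itemize}
If a subgroup $R$ as in (F4) exists, then $\F$ is called \emph{constrained}
and $G$ is called a \emph{model} for $\F$. The next two lemmas are well known.

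\begin{lemma}\label{Move}
Let $P$ and $\alpha$ be as in \textup{(F1)}, and let $P\unlhd Q\leq S$ with
$Q$ fully centralized. Then $Q\alpha$ is fully centralized and
$C_\F(Q)\cong C_\F(Q\alpha)$.
\end{lemma}

\begin{proof}
The map $\alpha$ is defined on $QC_S(Q)$ and embeds $C_S(Q)$ in
$C_S(Q\alpha)$. This embedding is onto, as $Q$ is fully centralized. Both
claims follow.
\end{proof}

\begin{lemma}\label{Charp}
If $G$ has characteristic $p$ and $X$ is a $p$-subgroup of $G$, then $N_G(X)$
and $C_G(X)$ have characteristic $p$.
\end{lemma}

\begin{proof}
Let $H$ be one of these two groups. A $p'$-element of $C_H(O_p(H))$
centralizes $X$ and $C_{O_p(G)}(X)$. By Thompson's $P\times Q$-lemma
\cite[8.2.8]{KS} it centralizes $O_p(G)$, so it is trivial. Hence
$C_H(O_p(H))$ is a normal $p$-subgroup of $H$.
\end{proof}

\subsection{Localities}
Write $\W(\L)$ for the set of words in a set $\L$, and $\circ$ for
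concatenation. A \emph{partial group} is a non-empty set $\L$ with an
involutory bijection $f\mapsto f^{-1}$ and a product $\Pi\colon\D\to\L$, where
$\D\subseteq\W(\L)$, such that the following hold.
\begin{itemize}
\item[(G1)] $\L\subseteq\D$, and $u\circ v\in\D$ implies $u,v\in\D$.
\item[(G2)] $\Pi$ is the identity on $\L$.
\item[(G3)] If $u\circ v\circ w\in\D$, then $u\circ(\Pi(v))\circ w$ lies in
$\D$ and has the same product.
\item[(G4)] If $w\in\D$, then $w^{-1}\circ w$ lies in $\D$ and has product
$\One:=\Pi(\emptyset)$.
\end{itemize}
Here $(f_1,\dots,f_n)^{-1}=(f_n^{-1},\dots,f_1^{-1})$. We write
$f_1\cdots f_n$ for $\Pi(f_1,\dots,f_n)$. Within a word in $\D$, one can
insert brackets and cancel as in a group. Put $x^f=f^{-1}xf$ if
$(f^{-1},x,f)\in\D$; this defines normalizers and centralizers. A
\emph{subgroup} is a subset $H$ with $\W(H)\subseteq\D$ which is closed under
products and inversion.

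A \emph{locality} $(\L,\Delta,S)$ consists of a finite partial group $\L$, a
$p$-subgroup $S$, and a non-empty set $\Delta$ of subgroups of $S$ with the
following properties.
\begin{itemize}
\item[(L1)] $S$ is a maximal $p$-subgroup of $\L$.
\item[(L2)] A word $(f_1,\dots,f_n)$ lies in $\D$ if and only if there are
$P_0,\dots,P_n\in\Delta$ with $P_{i-1}^{f_i}=P_i$ for all $i$. It is then said
to be in $\D$ \emph{via} $P_0$.
\item[(L3)] $\Delta$ is closed under $\L$-conjugates in $S$ and overgroups in
$S$.
\end{itemize}
For $f\in\L$, let $S_f$ be the set of $s\in S$ such that $s^f$ is defined and
lies in $S$. Let $c_f\colon S_f\to S$ be the map $s\mapsto s^f$. For a word
$w=(f_1,\dots,f_n)$, let $c_w=c_{f_1}\cdots c_{f_n}$ be the composite of
partial maps on $S$, and let $S_w$ be its domain. The locality is \emph{over
$\F$} if the maps $c_f$ generate $\F$. In that case it has the following basic
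properties. They go back to \cite[Section~2]{Ch}; see
\cite[2.3, 2.6, 2.7]{ChI} and \cite[2.1]{ChII} for this formulation.
\begin{itemize}
\item[(P1)] $S_f\in\Delta$, and $c_f\colon S_f\to S_{f^{-1}}$ is an
isomorphism with inverse $c_{f^{-1}}$. A word $w$ lies in $\D$ if and only if
$S_w\in\Delta$, and then $c_{\Pi(w)}$ extends $c_w$. In particular, every
$\F$-morphism defined on a member of $\Delta$ is a restriction of some $c_f$.
\item[(P2)] For $X\in\Delta$, the set $N_\L(X)$ is a subgroup. If $X\leq S_f$,
then conjugation by $f$ is an isomorphism $N_\L(X)\to N_\L(X^f)$. If also
$X^f\leq S_g$, then $(y^f)^g=y^{fg}$ for all $y\in N_\L(X)$.
\item[(P3)] If $X\in\Delta$ is fully normalized, then
$N_S(X)\in\Syl_p(N_\L(X))$. If $X\in\Delta$ is fully centralized, then
$C_S(X)\in\Syl_p(C_\L(X))$.
\end{itemize}

A \emph{rigid isomorphism} between localities with the same $S$ and $\Delta$
is a bijection which is the identity on $S$, induces a bijection between the
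domains of the products, and preserves products.

If $\Gamma\subseteq\Delta$ is $\F$-closed, the \emph{restriction}
$\L|_\Gamma$ is the set $\{f\in\L\colon S_f\in\Gamma\}$, with the product of
$\L$ on the words $w$ such that $S_w\in\Gamma$. By (P1) it is a locality with
object set $\Gamma$. Its maps $c_f$, and the normalizers of its objects, are
the same as in $\L$. So if $\L$ is a linking locality over $\F$ and
$\F^{cr}\subseteq\Gamma$, then $\L|_\Gamma$ is a linking locality over $\F$ by
Alperin's fusion theorem.

\subsection{Transporter systems}
A transporter system associated to $\F$ is a category whose objects are
subgroups of $S$, with a functor from the transporter category of $S$ and a
functor to $\F$, subject to the axioms in \cite[Definition~3.1]{OV}. An
isomorphism is an invertible functor commuting with these two functors. We do
not need the axioms, but only the following correspondence.

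For a locality $(\L,\Delta,S)$, let $\T(\L,\Delta)$ be the category with
object set $\Delta$ whose morphisms $X\to Y$ are the triples $(f,X,Y)$ with
$X\leq S_f$ and $X^f\leq Y$. They are composed by multiplying in $\L$, so the
automorphism group of $X$ is $N_\L(X)$.

\begin{theorem}[{\cite[Appendix~A]{Ch}; see also \cite[Section~2]{GL2}}]
\label{Dictionary}
If $(\L,\Delta,S)$ is a locality over $\F$, then $\T(\L,\Delta)$ is a
transporter system associated to $\F$. Rigidly isomorphic localities give
isomorphic transporter systems. Every transporter system associated to $\F$
with object set $\Delta\supseteq\F^{cr}$ is isomorphic to $\T(\L,\Delta)$ for
some locality $(\L,\Delta,S)$ over $\F$.
\end{theorem}

Finally, we state the centric case.

\begin{theorem}[{\cite[Main Theorem]{Ch}; see also \cite{O,GL}}]\label{Centric}
Up to rigid isomorphism, there is exactly one locality $(\L,\F^c,S)$ over $\F$
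with $C_\L(P)\leq P$ for all $P\in\F^c$. The category $\T(\L,\F^c)$ is a
centric linking system associated to $\F$.
\end{theorem}

\section{Properties of subcentric subgroups}\label{Subcentric}

We need two facts about subcentric subgroups, Proposition~\ref{Closed} and
Lemma~\ref{Radical}. The first rests on the following criterion.

\begin{lemma}\label{Criterion}
If $Q\in\F^f$ and $C_\F(Q)$ is constrained, then $R:=O_p(N_\F(Q))$ is
$\F$-centric.
\end{lemma}

\begin{proof}
Let $U=O_p(C_\F(Q))$, and let $V$ be a characteristic subgroup of $U$. Then
$V$ is strongly closed in $C_\F(Q)$. Let $A\leq V$ and
$\phi\in\Hom_\F(AQ,S)$ with $Q\phi=Q$. By (F2), $\phi|_Q$ extends to
$\beta\in\Aut_\F(QC_S(Q))$. As $\beta$ induces an automorphism of $C_\F(Q)$,
we have $V\beta=V$. The map $\phi\beta^{-1}$ is defined on $AQ$ and is the
identity on $Q$. Hence $A\phi\beta^{-1}\leq V$, and so $A\phi\leq V$. Thus $V$
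is strongly closed in $N_\F(Q)$. Applying (F3) in $N_\F(Q)$ to the upper
central series of $U$, we get $U\leq R$. Therefore
$C_S(R)\leq C_S(QU)\leq U\leq R$.

Now let $\psi\in\Hom_\F(R,S)$. By (F1), there is
$\alpha\in\Hom_\F(N_S(Q\psi),S)$ with $Q\psi\alpha=Q$. Then $\psi\alpha$ is a
morphism in $N_\F(Q)$, so $R\psi\alpha=R$. Hence
$C_S(R\psi)\alpha\leq C_S(R)\leq R\psi\alpha$, which gives
$C_S(R\psi)\leq R\psi$.
\end{proof}

\begin{prop}\label{Closed}
The set $\F^s$ is $\F$-closed and contains $\F^c$.
\end{prop}

\begin{proof}
By definition, $\F^s$ is closed under conjugation. It contains $\F^c$, because
overgroups of centric subgroups are centric. Subgroups of $p$-groups are
subnormal. So by Lemma~\ref{Criterion}, it suffices to show that $C_\F(Q)$ is
constrained whenever $Q\in\F^f$ has a normal subgroup $P\in\F^s$.

Choose $T\in P^\F\cap\F^f$ and $\alpha$ as in (F1), and put $X=Q\alpha$. By
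Lemma~\ref{Move}, $X$ is fully centralized and $C_\F(Q)\cong C_\F(X)$. Since
$P\in\F^s$, the system $N_\F(T)$ has a model $G$ by (F4). As $T\unlhd X$, we
have
\[C_\F(X)=C_{N_\F(T)}(X)=\F_{C_S(X)}(C_G(X)).\]
Moreover, $X$ is fully centralized in $N_\F(T)$, so
$C_S(X)\in\Syl_p(C_G(X))$. Thus $O_p(C_G(X))$ is a normal subgroup of
$C_\F(X)$, and it contains its centralizer in $C_S(X)$ by Lemma~\ref{Charp}.
\end{proof}

\begin{lemma}\label{Radical}
If $T\in\F^s\cap\F^f$ and $T=O_p(N_\F(T))$, then $T\in\F^{cr}$.
\end{lemma}

\begin{proof}
By the definition of $\F^s$, the group $T$ is centric. By (F4), $N_\F(T)$ has
a model $G$ with $C_G(T)\leq T\unlhd G$. Since $O_p(G)$ is normal in
$N_\F(T)$, it equals $T$. So $O_p(\Out_\F(T))\cong O_p(G/T)=1$.
\end{proof}

\section{Construction of linking localities}\label{Construction}

In this section we add one conjugacy class to the objects of a linking
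locality.

\smallskip

\noindent\textbf{The following hypothesis is in force throughout the section.}

\begin{hyp}\label{Hyp}
The triple $(\L,\Delta,S)$ is a linking locality over $\F$ with product
$\Pi\colon\D\to\L$. The subgroup $T\in\F^f$ is such that
$\Delta^+:=\Delta\cup T^\F$ is $\F$-closed and $R:=O_p(N_\F(T))\in\Delta$. We
set $M=N_\L(T)$.
\end{hyp}

For the moment we allow $T\in\Delta$. Proper overgroups of members of $T^\F$
lie in $\Delta$, and normalizers grow in $p$-groups. Hence
\begin{equation}\label{Grow}
N_X(P)\in\Delta\quad\text{whenever }P\in T^\F\text{ and }P\leq X\in\Delta.
\end{equation}

\subsection{The groupoid}

\begin{lemma}\label{Normalizer}
The set $M$ is a subgroup of $N_\L(R)$, and it has characteristic $p$.
\end{lemma}

\begin{proof}
Let $H$ be the normalizer of $T$ in the group $N_\L(R)$. It contains $N_S(T)$,
and it has characteristic $p$ by Lemma~\ref{Charp}. We must show $M\subseteq H$.
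Each morphism of $N_\F(T)$ extends to one which normalizes $R$ and $T$. So by
(P1), it is induced by an element of $H$.

We claim that $C_\L(X)\leq H$ whenever $T\unlhd X\in\Delta$. Choose
$\psi\in\Hom_\F(X,S)$ with $X\psi$ fully centralized, and choose $\alpha$ as
in (F1) for $P=T\psi$. Then $\psi\alpha$ is a morphism of $N_\F(T)$. Hence,
after conjugating by an element of $H$, we may assume by Lemma~\ref{Move} that
$X$ is fully centralized. Now (P3) gives $U:=O_p(C_\L(X))\leq C_S(X)\leq H$.
Each $g\in C_\L(X)$ induces on $XU$ a morphism of $N_\F(T)$, so it acts on
$XU$ like some $h\in H$. By Lemma~\ref{Charp}, applied in $N_\L(X)$, we have
$gh^{-1}\in C_{C_\L(X)}(U)\leq U\leq H$. This proves the claim.

Let $f\in M$. Then $X:=N_{S_f}(T)\in\Delta$ by \eqref{Grow}, and $f$ acts on
$X$ like some $h\in H$. The word $(f,h^{-1},h)$ is in $\D$ via $X$, and
$fh^{-1}\in C_\L(X)\leq H$. So $f=(fh^{-1})h\in H$.
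\end{proof}

Let $\G=T^\F\times M\times T^\F$ be the groupoid in which $(P,m,Q)$ is an
arrow from $P$ to $Q$ and
\[(P,m,Q)(Q,n,Q')=(P,mn,Q').\]
By (F1), \eqref{Grow} and (P1), we can fix for each $P\in T^\F$ an element
$x_P\in\L$ with
\[N_S(P)\leq S_{x_P}\quad\text{and}\quad P^{x_P}=T.\]
To an arrow $a=(P,m,Q)$ we attach the word $v_a=(x_P,m,x_Q^{-1})$ and the
$\F$-isomorphism $c_a=c_{v_a}|_P\colon P\to Q$. By (P1), $a\mapsto c_a$ is a
functor $\G\to\F$.

If $f\in\L$, $P\in T^\F$ and $P\leq S_f$, put $Q=P^f$ and
\[f|_P=(P,\;x_P^{-1}fx_Q,\;Q)\in\G.\]
The middle product is defined via $N_{S_f}(P)^{x_P}$, by \eqref{Grow}, and it
normalizes $T$. By (P1), $c_{f|_P}=c_f|_P$. For a word $w=(f_1,\dots,f_n)$
with $P\leq S_w$, let $P=P_0,P_1,\dots,P_n$ be the successive images of $P$,
and put
\begin{equation}\label{WordRes}
w|_P=f_1|_{P_0}\,f_2|_{P_1}\cdots f_n|_{P_{n-1}}\in\G.
\end{equation}
For the empty word, this is the identity arrow at $P$.

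\begin{lemma}\label{Res}
Let $P\in T^\F$.
\begin{itemize}
\item[(a)] If $w\in\D$ and $P\leq S_w$, then $\Pi(w)|_P=w|_P$. In particular,
$f^{-1}|_{P^f}=(f|_P)^{-1}$ if $P\leq S_f$.
\item[(b)] An arrow $a=(P,m,Q)$ has the form $f|_P$ with $f\in\L$ if and only
if $v_a\in\D$. In that case $f=\Pi(v_a)$, so $f$ is unique.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{Grow}, the word
\[(x_{P_0}^{-1},f_1,x_{P_1},\;x_{P_1}^{-1},f_2,x_{P_2},\;\dots,\;
x_{P_{n-1}}^{-1},f_n,x_{P_n})\]
is in $\D$ via $N_{S_w}(P)^{x_P}$. Bracketing it in threes gives the middle
entry of $w|_P$. Cancelling gives the middle entry of $\Pi(w)|_P$.

(b) If $a=f|_P$, then $(x_P,x_P^{-1},f,x_Q,x_Q^{-1})\in\D$ via $N_{S_f}(P)$.
So $v_a\in\D$ and $\Pi(v_a)=f$. Conversely, let $v_a\in\D$ and $f=\Pi(v_a)$.
Then $P^f=Q$, and $(x_P^{-1},x_P,m,x_Q^{-1},x_Q)\in\D$ via $(S_{v_a})^{x_P}$.
So $x_P^{-1}fx_Q=m$.
\end{proof}

\subsection{Existence}\leavevmode

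\smallskip

\noindent\textbf{For the rest of this section, assume $T\notin\Delta$.}

\smallskip

Call an arrow $a\in\G$ \emph{new} if $v_a\notin\D$. The inverse of a new arrow
is new, since $v_{a^{-1}}=v_a^{-1}$. Define
\[\L^+=\L\sqcup\{a\in\G\colon a\text{ is new}\},\]
with the inversion of $\L$ and that of $\G$. For a new arrow $a$ with source
$P$, put $a|_P=a$.

Every $f\in\L^+$ now comes with an $\F$-isomorphism $c_f$. For
$w=(f_1,\dots,f_n)\in\W(\L^+)$, let $S_w^+$ be the domain of the composite
$c_w=c_{f_1}\cdots c_{f_n}$. If $P\in T^\F$ and $P\leq S_w^+$, define $w|_P$
by \eqref{WordRes}. By Lemma~\ref{Res}(b), for each $P\in T^\F$ the map
\begin{equation}\label{Bij}
\{f\in\L^+\colon P\leq S_f^+\}\longrightarrow
\{\text{arrows with source }P\},\quad f\mapsto f|_P,\quad
\text{is a bijection.}
\end{equation}

If $w\in\W(\L)$, then $S_w^+=S_w$. If $w$ has a new entry, then $S_w^+$ is
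$\F$-conjugate to a subgroup of $T$, so it is not in $\Delta$. Hence
$S_w^+\in\Delta$ if and only if $w\in\D$. Set
\[\D^+=\{w\in\W(\L^+)\colon S_w^+\in\Delta^+\}.\]
For $w\in\D$, put $\Pi^+(w)=\Pi(w)$. For $w\in\D^+\setminus\D$, we have
$P:=S_w^+\in T^\F$, and we let $\Pi^+(w)$ be the element which corresponds to
$w|_P$ under \eqref{Bij}. Then, for all $w\in\D^+$,
\begin{equation}\label{Mult}
c_{\Pi^+(w)}\text{ extends }c_w,\quad\text{and}\quad
\Pi^+(w)|_P=w|_P\text{ for all }P\in T^\F\text{ with }P\leq S_w^+.
\end{equation}
For $w\in\D$, this is (P1) and Lemma~\ref{Res}(a). For $w\notin\D$, the only
such $P$ is $S_w^+$. So the second assertion holds by definition, and the
first follows by applying the functor $a\mapsto c_a$.

\begin{prop}\label{Existence}
With the product $\Pi^+$, the triple $(\L^+,\Delta^+,S)$ is a linking locality
over $\F$, and $\L^+|_\Delta=\L$.
\end{prop}

\begin{proof}
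\emph{Step 1: $\L^+$ is a partial group.} Axiom (G1) holds because $\Delta^+$
is $\F$-closed, and (G2) is clear. Let $z=u\circ v\circ w\in\D^+$ and
$z'=u\circ(\Pi^+(v))\circ w$. If $z\in\D$, then (G3) holds for $z$ because it
holds in $\L$. Otherwise $P:=S_z^+\in T^\F$. Applying \eqref{Mult} to $v$
gives $P\leq S_{z'}^+$ and $z'|_P=z|_P$. So $z'\in\D^+$, and
$\Pi^+(z')=\Pi^+(z)$ by \eqref{Mult} and \eqref{Bij}. For (G4) we may likewise
assume $w\in\D^+\setminus\D$. Then $Q:=S_{w^{-1}\circ w}^+=S_w^+c_w$ lies in
$T^\F$, and $(w^{-1}\circ w)|_Q$ is the identity arrow $\One|_Q$. So
$\Pi^+(w^{-1}\circ w)=\One$.

\smallskip

\noindent\emph{Step 2: Let $f\in\L^+$, $s,t\in S$ and $w=(f^{-1},s,f)$. Then
$w\in\D^+$ and $\Pi^+(w)=t$ if and only if $s\in S_f^+$ and $sc_f=t$.}

Suppose first that $f\in\L$. The ``if'' part is clear. Assume $w\in\D^+$ and
$\Pi^+(w)=t$. Cancellation in $\L^+$ gives $sf=ft$. The words $(s,f,t^{-1})$
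and $(f,t,t^{-1})$ lie in $\D$, so $f=\Pi(s,f,t^{-1})$. By (P1),
$sS_fs^{-1}=S_{(s,f,t^{-1})}\leq S_f$. Thus $s$ normalizes $S_f$, and $w\in\D$
via $S_{f^{-1}}$. Hence $s\in S_f$ and $sc_f=t$. (Compare Stellmacher's
argument in \cite[2.6]{ChI}.)

Now let $f=(P,m,Q)$ be new. No proper subgroup of $Q$ lies in $\Delta^+$. So
$w\in\D^+$ if and only if $S_w^+=Q$, that is, if and only if $s\in N_S(P)$. In
that case $w|_Q=(Q,(s^{x_P})^m,Q)$. Therefore $w\in\D^+$ and $\Pi^+(w)=t$ hold
if and only if
\[s\in N_S(P),\qquad t\in N_S(Q)\qquad\text{and}\qquad (s^{x_P})^m=t^{x_Q}.\]
These conditions are satisfied if $s\in P$ and $t=sc_f$. Conversely, they
imply $s\in S_{v_f}$ and $sc_{v_f}=t$. The group $S_{v_f}$ contains $P$, and
it is not in $\Delta$ because $f$ is new. So $S_{v_f}=P=S_f^+$ and
$c_{v_f}=c_f$.

\smallskip

\noindent\emph{Step 3: Conclusion.} By Step~2, $S_f^+$ and $c_f$ are the set
$S_f$ and the conjugation map formed in the partial group $\L^+$. All $c_f$
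are $\F$-morphisms and $\Delta^+$ is $\F$-closed, so (L2) and (L3) hold. The
maps $c_f$ generate $\F$, as those with $f\in\L$ already do. For $X\in\Delta$,
we have $N_{\L^+}(X)=N_\L(X)$. If a $p$-subgroup $Y$ of $\L^+$ contained $S$
properly, then so would the $p$-subgroup $N_Y(S)$ of $N_\L(S)$. Hence (L1)
holds. For $P\in T^\F$, we have $N_{\L^+}(P)\cong M$ by \eqref{Bij} and
\eqref{Mult}, and $M$ has characteristic $p$ by Lemma~\ref{Normalizer}.
Finally, $\L^+|_\Delta=\L$ by construction.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{Uniqueness}
Let $(\wL,\Delta^+,S)$ be a linking locality over $\F$ with $\wL|_\Delta=\L$.
Then the identity on $\L$ extends to a rigid isomorphism
$\theta\colon\wL\to\L^+$.
\end{prop}

\begin{proof}
Hypothesis~\ref{Hyp} also holds for $\wL$ and $T$. By Lemma~\ref{Normalizer},
$N_{\wL}(T)\leq N_{\wL}(R)\subseteq\L$, so $N_{\wL}(T)=M$. We may therefore
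form restrictions in $\wL$ with the same $\G$ and the same $x_P$. On $\L$ they
agree with the previous ones. Every word $v_a$ has a product in $\wL$, since
the source of $a$ is an object. So by Lemma~\ref{Res}(b), the analogue of
\eqref{Bij} holds for $\wL$.

The elements of $\wL\setminus\L$ are those with $S_f\in T^\F$. Hence
$f\mapsto f|_{S_f}$ is a bijection from $\wL\setminus\L$ to the set of new
arrows. Let $\theta$ be its extension by the identity on $\L$. Then $\theta$
preserves the maps $c_f$ and all restrictions $f|_P$. By (P1), it induces a
bijection between the domains of the products. It preserves the product of a
word $w$ with $S_w\in\Delta$, because then $w\in\D$. If $P:=S_w\in T^\F$, then
on both sides the product is the unique element with restriction $w|_P$, by
Lemma~\ref{Res}(a). So $\theta$ preserves this product too.
\end{proof}

\subsection{Nerves}
We use two facts from \cite[\S1]{Q}. A natural transformation induces a
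homotopy on nerves, so adjoint functors are homotopy equivalences. A functor
$\iota$ is a homotopy equivalence if the comma category $P\backslash\iota$ is
contractible for every object $P$ of its target (Quillen's Theorem~A).

\begin{prop}\label{Nerve}
The inclusion $\iota\colon\T(\L,\Delta)\to\T(\L^+,\Delta^+)$ induces a
homotopy equivalence of nerves.
\end{prop}

\begin{proof}
For $P\in\Delta$, the category $P\backslash\iota$ has an initial object. All
other objects of $\T(\L^+,\Delta^+)$ are isomorphic to $T$. So it suffices to
show that $T\backslash\iota$ is contractible. Its objects are the pairs
$(f,X)\in\L^+\times\Delta$ with $T^f\leq X$. A morphism $(f,X)\to(f',X')$ is
an element $g$ with $X^g\leq X'$ and $fg=f'$. This forces $g=f^{-1}f'$, so
$T\backslash\iota$ is a preordered set.

Let $\mathcal{P}$ be the poset of $p$-subgroups of $M=N_{\L^+}(T)$ which
contain $T$ properly. As $T<R\unlhd M$, the inclusions $Y\leq YR\geq R$
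contract $\mathcal{P}$. By (P3) for $\L^+$, we can choose for each
$Y\in\mathcal{P}$ an element $m_Y\in M$ with $Y^{m_Y}\leq N_S(T)$. Define
\[Y\Psi=(m_Y,Y^{m_Y})\in T\backslash\iota\qquad\text{and}\qquad
(f,X)\Phi=N_X(T^f)^{f^{-1}}\in\mathcal{P},\]
using (P2) and \eqref{Grow}. By (P2), conjugation by $m_Y^{-1}f$ takes
$Y^{m_Y}$ to $Y^f$. Hence
\[Y\Psi\leq(f,X)\iff Y^f\leq X\iff Y\leq(f,X)\Phi.\]
So $\Psi$ and $\Phi$ form a Galois connection. In particular they preserve the
order and are adjoint, and $T\backslash\iota$ is contractible.
\end{proof}

\section{The proofs of Theorems~\ref{ThA} and \ref{ThB}}\label{Final}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Add the conjugacy classes in $\Delta^+\setminus\Delta$ to $\Delta$ one at a
time, larger subgroups first. All intermediate sets are $\F$-closed, and
restriction is transitive. So we may assume $\Delta^+=\Delta\cup T^\F$ with
$T\in\F^f\setminus\Delta$. As $T\in\F^s\setminus\F^{cr}$, Lemma~\ref{Radical}
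gives $T<O_p(N_\F(T))$, and so $O_p(N_\F(T))\in\Delta$. Thus
Hypothesis~\ref{Hyp} holds for every linking locality over $\F$ with object
set $\Delta$.

Restriction is surjective on rigid isomorphism classes by
Proposition~\ref{Existence}. If two linking localities with object set
$\Delta^+$ have rigidly isomorphic restrictions, we can rename the elements of
one of them so that the restrictions are equal. Hence restriction is injective
by Proposition~\ref{Uniqueness}. The statement about nerves follows from
Propositions~\ref{Uniqueness} and \ref{Nerve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Part (b) is contained in Proposition~\ref{Closed}. For (a), we first check
that the localities in Theorem~\ref{Centric} are exactly the linking
localities with object set $\F^c$. If $C_\L(P)\leq P$, then $N_\L(P)$ has
characteristic $p$. Conversely, let $P$ be a centric object of a linking
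locality $\L$. By Lemma~\ref{Charp} and (P3), $C_\L(P)$ has characteristic $p$
and has the central Sylow $p$-subgroup $Z(P)$. So $C_\L(P)=Z(P)$.

By Theorem~\ref{Centric} and Theorem~\ref{ThB} for $\F^c\subseteq\F^s$, there
is a linking locality $(\L,\F^s,S)$ over $\F$, unique up to rigid isomorphism.
By Theorem~\ref{ThB} for $\Delta\subseteq\F^s$, the restriction $\L|_\Delta$
is, up to rigid isomorphism, the only linking locality over $\F$ with object
set $\Delta$.

A locality over $\F$ is a linking locality exactly when its transporter system
is a linking system, since the normalizers in the former are the automorphism
groups in the latter. So by Theorem~\ref{Dictionary}, $\T(\L|_\Delta,\Delta)$
is, up to isomorphism, the only linking system associated to $\F$ with object
set $\Delta$. Finally, Theorem~\ref{ThB} gives
\[|\T(\L|_\Delta,\Delta)|\simeq|\T(\L,\F^s)|\simeq|\T(\L|_{\F^c},\F^c)|,\]
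and the last category is a centric linking system associated to $\F$.
\end{proof}

\end{document}
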